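\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,enumerate,amsthm,url}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qp}{\overline{\Q}_p}
\newcommand{\er}{\mathcal{O}}
\newcommand{\ek}{k_{\er}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\trd}{trd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}
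\title{Generic exponential points on abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For exponential maps of an elliptic curve, or of any simple abelian variety over a number field, we show that the Schanuel property and exponential-algebraic closedness together imply strong exponential-algebraic closedness. We deduce this from a theorem on atypical intersections in the tangent bundle of an arbitrary abelian variety, proved by combining the recent abelian Zilber--Pink theorem with a $p$-adic argument.
\end{abstract}

\section{Introduction}

\subsection{Closedness and strong closedness}
\label{ssec:intro}
Let $B$ be an abelian variety over an algebraically closed field $F$ of characteristic $0$, with Lie algebra $LB$ and tangent bundle $TB=LB\times B$. If $V\subseteq TB$ is an irreducible subvariety and $K\leq B$ is an abelian subvariety, let $V/K$ be the Zariski closure of the image of $V$ in $T(B/K)$. Then $V$ is \emph{rotund} if $\dim V/K\geq\dim B/K$ for all $K$. It is \emph{free} if, for all $K\neq B$, the projections of $V/K$ to $L(B/K)$ and to $B/K$ are both non-constant.

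Now let $A$ be an absolutely simple abelian variety of dimension $d$, defined together with its endomorphisms over a number field $k_0\leq F$. Put $\er:=\End(A)$ and $\ek:=\Q\otimes\er$. An \emph{exponential map} is a surjective $\er$-module homomorphism
\[ \exp : LA(F)\twoheadrightarrow A(F) \]
whose kernel $\Omega$ is finitely generated. The main example is the analytic exponential map over $\C$, which for an elliptic curve is given by the Weierstrass function $\wp$. We call the points $(z,\exp z)\in TA^n(F)$ \emph{exponential points}. For a finite dimensional $\ek$-subspace $U\leq LA(F)$, let $k_U$ be the algebraic closure of $k_0(U,\exp U)$, and let
\[ \delta(U):=\trd(k_U)-d\cdot\dim_{\ek}U . \]
We are concerned with the following three properties.
\begin{description}
\item[(SP)] \emph{Schanuel property}: $\delta(U)\geq\delta(\ek\Omega)$ whenever $U\supseteq\Omega$.
\item[(EAC)] \emph{Exponential-algebraic closedness}: the exponential points are Zariski dense in every free rotund $V\subseteq TA^n$ of dimension $dn$.
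\item[(SEAC)] \emph{Strong exponential-algebraic closedness}: for every such $V$ and every finitely generated field of definition $k$, some exponential point is generic in $V$ over $k$.
\end{description}
Over $\C$, (EAC) is an analytic statement about the existence of solutions. (SEAC) asks in addition that some solution avoid infinitely many subvarieties at once. The solutions typically form a countable set, so this is an arithmetic condition. We show that it follows from the other two.

\begin{theorem}\label{thm:main}
An exponential map which satisfies {\upshape(SP)} and {\upshape(EAC)} satisfies {\upshape(SEAC)}.
\end{theorem}

For an elliptic curve $E$ over a number field, Bays and Kirby \cite[Theorem~1.6]{BK} give an uncountably categorical list of axioms. Its model of cardinality continuum is the pseudo-$\wp$-field, the analogue of Zilber's pseudo-exponential field \cite{Zilber}. They show that $\C_\wp=(\C;+,\cdot,\exp_E)$ is a model exactly when it satisfies (SP) and (SEAC). So we obtain the following.

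\begin{corollary}
The axioms for the pseudo-$\wp$-field have the same models if {\upshape(SEAC)} is replaced by {\upshape(EAC)}. The structure $\C_\wp$ is isomorphic to the pseudo-$\wp$-field if and only if it satisfies {\upshape(SP)} and {\upshape(EAC)}.
\end{corollary}

We prove neither (SP) nor (EAC) for the analytic exponential map, and we do not treat the multiplicative group. One of our inputs, the Zilber--Pink theorem for abelian varieties (Fact~\ref{fact:ZP}), rests on the recent preprint \cite{OpenAI}. The others are published.

\subsection{Atypical points and an outline of the paper}
Say that $V\subseteq TB$ is \emph{perfect} if it is free, $\dim V=\dim B>0$, and $\dim V/K>\dim B/K$ whenever $0\neq K\neq B$. Under (SP), an exponential point of $V$ can fail to be generic only by being atypical in the following sense.

\begin{definition}
Let $\Lambda\leq TB(F)$ be a subgroup. A point $\beta\in V$ is \emph{$\Lambda$-atypical} if there is an abelian subvariety $H\neq B$ such that
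\[ \beta\in\Lambda+TH \quad\text{and}\quad \dim_\beta\big(V\cap(\beta+TH)\big)\geq\dim H . \]
\end{definition}

Our main work is to prove the next theorem. In it $B$ is arbitrary, and no transcendence conjecture is assumed.

\begin{theorem}\label{thm:atypical}
Let $V\subseteq TB$ be perfect. Let $\Lambda\leq TB(F)$ be an $\End(B)$-submodule of finite rank which projects injectively to $LB$. Then the $\Lambda$-atypical points are not Zariski dense in $V$.
\end{theorem}

This resembles the Zilber--Pink theorem, but some of the intersections involved are not at all unlikely in $B$. For instance every point of $V\cap\Lambda$ is atypical, with $H=0$, while $V$ may well project onto $B$. For another example, take a curve $C\subseteq E^2$ of genus at least $2$ and a non-constant function $f$ on $C$, and let $V$ be given by $w\in C$ and $z_2=f(w)z_1$. We get atypical points whenever $f(w)=a/b\in\Q$ and $bw_2=aw_1$, and $C$ meets the subgroups $bw_2=aw_1$ in infinitely many points.

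The proof of Theorem~\ref{thm:atypical} has three steps. Suppose given a generic sequence of atypical points $(z_i,w_i)$, with subgroups $H_i$.
\begin{enumerate}[(i)]
\item Zilber--Pink reduces us to the case that $z_i+LH_i$ is a component of the fibre of $V$ over $w_i$, as in the two examples.
\item Applying Zilber--Pink in $B^2$, to $w_i$ paired with one of its Galois conjugates, we bound the degree of $w_i$ over a finitely generated field.
\item The $w_i$ then accumulate $p$-adically. Using several $p$-adic embeddings at once, we find more algebraic relations between the $w_i$ and their $p$-adic logarithms than Ax's theorem allows.
\end{enumerate}

Section~\ref{sec:tools} prepares the forms of the Zilber--Pink and Ax theorems which we need. Section~\ref{sec:atypical} carries out the three steps, and Section~\ref{sec:generic} deduces Theorem~\ref{thm:main}.

\subsection{The literature}
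Earlier work on generic solutions mostly concerns the usual exponential function. Assuming Schanuel's conjecture, Marker \cite{Marker} found generic solutions on curves defined over $\overline{\Q}$. Mantova \cite{Mantova}, using a Diophantine theorem proved with Zannier, treated all curves. D'Aquino, Fornasiero and Terzo \cite{DFT} treated certain varieties of higher dimension over $\overline{\Q}$. For cases of (EAC) itself on abelian varieties, see \cite{AKM,Gallinaro}.

The idea of comparing the two closedness axioms by means of atypical intersections is due to Kirby and Zilber \cite{KZ}, and was developed in \cite{BK}. The closest work is that of Bays \cite{Bays}, who reduces the deduction of (SEAC) from (EAC) and (SP) to a problem about algebraic exponentials. He discusses the difficulty of excluding a Zariski dense finite rank subgroup even when $V$ is the graph of a correspondence. Step (i) follows the pattern of these three papers. Steps (ii) and (iii) dispose of the points which remain.

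Step (iii) is a variant of the Skolem--Chabauty method. Ax's theorem has been used in connection with that method before, for example by Dogra \cite{Dogra}. The passage from torsion cosets to finite rank groups in Lemma~\ref{lem:ZP} is standard; see \cite{Pink}.

\subsection{Notation}
Subvarieties are closed and irreducible, and $H\leq B$ always denotes an abelian subvariety. A \emph{proper coset} is a translate of some $H\neq B$. For $Z\subseteq TB$ and $w\in B$, we write $Z_w\subseteq LB$ for the fibre. The empty set has dimension $-\infty$.

A sequence of points is \emph{generic} in a variety $Y$ if it lies in $Y$ and each proper subvariety contains only finitely many of its terms. This is unaffected by passing to a subsequence or extending the algebraically closed base field. Every Zariski dense subset of $Y$ contains a generic sequence. By Noetherianity, every sequence in $Y$ has a subsequence which is generic in some subvariety.

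\section{Zilber--Pink and Ax--Schanuel}
\label{sec:tools}

\subsection{Intersections with cosets}
The following is proved over $\overline{\Q}$ in \cite{OpenAI}. The general case reduces to that one by \cite{BD}.

\begin{fact}[Zilber--Pink]\label{fact:ZP}
Let $Y\subseteq B$ be a subvariety, and $T$ the smallest torsion coset containing it. Consider the subvarieties $X\subseteq Y$ which lie in some torsion coset $T'\subseteq T$ with $\dim X>\dim Y+\dim T'-\dim T$. Their union is not Zariski dense in $Y$.
\end{fact}

\begin{lemma}\label{lem:ZP}
Let $Y\subseteq B$ be a subvariety, let $B'\leq B$ be least such that $Y$ lies in a coset of $B'$, and let $\Delta\leq B(F)$ be a subgroup of finite rank. Then for all $y$ in a dense open subset of $Y$, and all $J\leq B$ with $y\in\Delta+J$,
\[ \dim_y\big(Y\cap(y+J)\big)\leq\dim Y-\dim B'+\dim(B'\cap J). \]
\end{lemma}
\begin{proof}
Let $P=(b_1,\dots,b_r)$ be a tuple from $\Delta$ spanning $\Q\otimes\Delta$. Let $T\subseteq B^{1+r}$ be the smallest torsion coset containing $Y\times\{P\}$. It is stable under translation by $B'\times0$.

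Suppose $y\in\Delta+J$, so $Ny-\sum a_jb_j\in J$ for some integers $a_j$ and $N>0$. Let $X$ be a component of $Y\cap(y+J)$ through $y$. Then $X\times\{P\}$ lies in a component $T'$ of
\[ T\cap\big\{(x,u_1,\dots,u_r) \;\big|\; Nx-\textstyle\sum a_ju_j\in J\big\}. \]
This $T'$ is a torsion coset, and it meets each coset of $B'\times0$ in dimension at most $\dim(B'\cap J)$. So $\dim T-\dim T'\geq\dim B'-\dim(B'\cap J)$. Now apply Fact~\ref{fact:ZP} to $Y\times\{P\}$.
\end{proof}

We also use the uniform version for arbitrary cosets, \cite[Theorem~4.6]{Kirby}.

\begin{fact}[Weak Zilber--Pink]\label{fact:weakZP}
Given a constructible family of subvarieties of $B$, there is a finite set $\mathcal{H}$ of proper abelian subvarieties with the following property. If $S$ is in the family, $J\leq B$, and $X$ is a component of $S\cap(b+J)$ with $\dim X>\dim S+\dim J-\dim B$, then $X$ lies in a coset of a member of $\mathcal{H}$.
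\end{fact}

Recall that the components of the Zariski closures of the members of a constructible family of sets again belong to a constructible family.

\subsection{$p$-adic logarithms}
We use Ax's theorem \cite{Ax} in the form \cite[Theorem~3.8]{Kirby}.

\begin{fact}[Ax--Schanuel]\label{fact:Ax}
Let $(\Phi,D)$ be an algebraically closed differential field of characteristic $0$ with constant field $C$, and let $J$ be an abelian variety over $C$. Let $(x,y)\in TJ(\Phi)$, and suppose that $Dx$ is non-zero and equals the logarithmic derivative of $y$. Then either $\trd(x,y/C)>\dim J$, or $(x,y)\in TJ(C)+TJ'(\Phi)$ for some proper abelian subvariety $J'$.
\end{fact}

If $B$ is an abelian variety over $\Qp$, there is a homomorphism $\log:B(\Qp)\to LB(\Qp)$, functorial in $B$. Near $0$ it is inverse to the $p$-adic exponential $\exp_p$, which is given by convergent power series.

\begin{lemma}\label{lem:padic}
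Let $B\neq0$ be an abelian variety over a finite extension $M$ of $\Q_p$, and let $w_i\in B(M)$. Suppose that $(\log w_i,w_i)_i$ is generic in a subvariety $Z\subseteq TB$ whose projection to $B$ lies in no proper coset. Then $\dim Z>\dim B$.
\end{lemma}
\begin{proof}
We use induction on $g:=\dim B$. Since $B(M)$ is compact, after passing to a subsequence and translating we may assume that $w_i\to0$ and $w_i\neq0$. So for large $i$ we have $w_i=\exp_p(x_i)$, where $x_i:=\log w_i\to0$ and $x_i\neq0$.

Let $R$ be the ring of convergent power series at $0\in LB$ with coefficients in $M$, a regular local ring of dimension $g$. Fix a non-principal ultrafilter, and let $I\subseteq R$ consist of the series which vanish at $x_i$ for almost all $i$. Then $I$ is a prime ideal, and it is not maximal. Let $\Phi$ be the algebraic closure of the fraction field of $R/I$. Let $x\in LB(\Phi)$ be given by the co-ordinate functions, and let $y\in B(\Phi)$ be given by the series $\exp_p$. A polynomial over $M$ vanishes at $(x,y)$ if and only if it vanishes at almost all $(x_i,w_i)$. So $(x,y)$ is a generic point of $Z$ over $M$.

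The ideal $IR_I$ has fewer than $g$ generators. So the gradients of the elements of $I$, reduced modulo $I$, span a proper subspace of $\Phi^g$. Choose $u\neq0$ annihilating this subspace. Then $\sum u_j\partial_j:R\to\Phi$ vanishes on $I$, and so induces an $M$-derivation $D$ of $\Phi$. We have $Dx=u\neq0$, and by the chain rule $Dx$ is the logarithmic derivative of $y$. Let $C$ be the field of constants.

Let $J\leq B$ be minimal such that $(x,y)\in TB(C)+TJ(\Phi)$. Like every abelian subvariety, $J$ is defined over a finite extension of $M$. After a translation by a point of $TB(C)$, Fact~\ref{fact:Ax} gives $\trd(x,y/C)>\dim J$. The image of $(x,y)$ in $T(B/J)$ is a $C$-point, and is generic in $Z/J$. Moreover $\dim Z/J\geq\dim B/J$: this is trivial if $J=B$, and otherwise holds by induction, since $J\neq0$. Hence
\[ \dim Z\geq\trd(x,y/C)+\dim Z/J>\dim B. \qedhere \]
\end{proof}

\section{Atypical points in the tangent bundle}
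\label{sec:atypical}
In this section we prove Theorem~\ref{thm:atypical}.

\subsection{Preliminaries}
Let $V$ and $\Lambda$ be as in the theorem. Let $g:=\dim B$, let $W\subseteq B$ be the Zariski closure of the projection of $V$, and let $e:=g-\dim W$. By freeness, $W$ lies in no proper coset. Let $W^\circ\subseteq W$ be a dense open set over which the fibres $V_w$ have dimension $e$.

Fix a finite subset of $\Lambda$ which spans $\Q\otimes\Lambda$. Let $k\leq F$ be a finitely generated field over which $B$, its endomorphisms, $V$, and the points of this finite set are defined. Every $H\leq B$ is then defined over $k$. The $\Q$-span $\mathfrak{a}$ of the projection of $\Lambda$ to $LB$ lies in $LB(k)$. Let $\Delta$ be the group of all division points of the projection of $\Lambda$ to $B$. It is a finite rank subgroup of $B(\bar k)$, stable under Galois conjugation over $k$.

We use the perfection of $V$ through the following lemma.

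\begin{lemma}\label{lem:small}
Let $0\neq K\leq B$. There is a dense open $W_K\subseteq W$ with the following property. Let $H\neq B$, and let $E$ be a coset of $LH$. Let $S\subseteq W$ be a subvariety which meets $W_K$ and lies in a coset of $K$. If $\dim(V_w\cap E)\geq e$ for all $w$ in a dense subset of $S$, then
\[ \dim S+e<\dim(H+K). \]
\end{lemma}
\begin{proof}
Some component $Y$ of $V\cap(E\times S)$ dominates $S$ with generic fibres of dimension at least $e$. So it suffices to show that $\dim Y<\dim(H+K)$. If $K=B$, this holds with $W_K=W$, since $Y\neq V$ by freeness.

Suppose $K\neq B$. The generic fibres of $V\to V/K$ have dimension less than $\dim K$. So the points at which the fibre has local dimension at least $\dim K$ form a proper closed subset $Z$ of $V$. Choose $W_K$ such that $\dim Z_w<e$ for all $w\in W_K$. Then $Y\not\subseteq Z$, so the generic fibres of $Y\to T(B/K)$ have dimension less than $\dim K$. The image of $Y$ lies in the product of a point with a coset of $L(H+K)/LK$. The bound follows.
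\end{proof}

Suppose for a contradiction that the $\Lambda$-atypical points are dense in $V$. Choose a generic sequence $\beta_i=(z_i,w_i)$ of them, witnessed by subgroups $H_i$. We may assume that $h:=\dim H_i$ is constant and that $w_i\in W^\circ$. Put
\[ E_i:=z_i+LH_i . \]
Then $E_i$ contains a point of $\mathfrak{a}$, so it is defined over $k$. Also $w_i\in\Delta+H_i$, and $(w_i)$ is generic in $W$. We pass to subsequences freely.

\subsection{Reduction to linear fibres}
\begin{lemma}\label{lem:linear}
After passing to a subsequence, we have $h=e$ and $E_i\times\{w_i\}\subseteq V$, and $w_i$ is an isolated point of $W\cap(w_i+H_i)$.
\end{lemma}
\begin{proof}
Let $X_i$ be a component of $V\cap(\beta_i+TH_i)$ through $\beta_i$ of dimension at least $h$. Let $X_i'$ be the closure of its projection to $B$. Since $X_i'$ meets $W^\circ$, we have $\dim X_i'\geq h-e$. On the other hand, Lemma~\ref{lem:ZP} gives, for large $i$,
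\begin{equation}\label{eq:typical}
\dim_{w_i}\big(W\cap(w_i+H_i)\big)\leq\dim W-g+h=h-e .
\end{equation}
So $X_i'$ is a component of $W\cap(w_i+H_i)$, of dimension $h-e$, and the generic fibres of $X_i\to X_i'$ have dimension $e$.

Let $K\leq B$ be of least dimension such that $X_i'\subseteq w_i+K$ for infinitely many $i$, and restrict to those $i$. Suppose $K\neq0$. The sets
\[ \{w\in W\cap(w_i+K) \mid \dim(V_w\cap E_i)\geq e\} \]
belong to a single constructible family, parametrised by a point of $B$ and an affine subspace of $LB$. The $i$th set contains a dense subset of $X_i'$. Let $S_i$ be a component of its closure which contains $X_i'$. Since $S_i\subseteq W$, the variety $X_i'$ is a component of $S_i\cap(w_i+(H_i\cap K)^0)$.

Apply Fact~\ref{fact:weakZP} in $K$ to the varieties $S_i-w_i$. By the minimality of $K$, for all large $i$ we obtain
\[ h-e=\dim X_i'\leq\dim S_i+\dim(H_i\cap K)-\dim K . \]
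This says that $\dim S_i+e\geq\dim(H_i+K)$. But $w_i\in S_i\cap W_K$ for large $i$, contradicting Lemma~\ref{lem:small}.

So $K=0$. Then $X_i'=\{w_i\}$ and $h=e$. Comparing dimensions, $X_i=E_i\times\{w_i\}$. The last assertion follows from \eqref{eq:typical}.
\end{proof}

In particular $w_i\in B(\bar k)$, since $w_i+H_i$ is defined over $\bar k$.

Let $\mathcal{G}$ be the variety of $e$-dimensional affine subspaces of $LB$, and let
\[ \mathcal{P}:=\{(E,w)\in\mathcal{G}\times W \mid E\times\{w\}\subseteq V\}. \]
This is a closed set defined over $k$, and it contains each $(E_i,w_i)$. Its fibres over $W^\circ$ are finite, because there $E$ must be a component of $V_w$.

\subsection{Bounding the degree}
\begin{lemma}\label{lem:degree}
The degrees $[k(w_i):k]$ are bounded.
\end{lemma}
\begin{proof}
Otherwise we may assume that they tend to infinity. There are countably many subvarieties of $W\times W$ over $\bar k$ of dimension at most $\dim W$. For each of them, the fibre over $w_i$ is finite and of bounded size for all large $i$. So, diagonalising, we can choose Galois conjugates $w_i'$ of $w_i$ over $k$ such that each of these subvarieties contains only finitely many of the pairs $(w_i,w_i')$.

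Since $E_i$ and $H_i$ are defined over $k$, we have $(E_i,w_i')\in\mathcal{P}$ and $w_i'\in\Delta+H_i$. The sequence $(w_i')$ is generic in $W$, since every proper subvariety over $\bar k$ lies in a proper closed subset defined over $k$.

We may assume that $(E_i,w_i,w_i')$ is generic in a subvariety $\mathcal{Y}\subseteq\mathcal{G}\times W\times W$. Let $Y$ be the closure of its projection to $W\times W$. By the choice of the $w_i'$, we have $\dim Y>\dim W$. Let $B'\leq B^2$ be least such that $Y$ lies in a coset of $B'$. The first projection $B'\to B$ is surjective, since $W$ lies in no proper coset. Let $0\times K$ be the identity component of its kernel. Each fibre of $Y$ over the first factor lies in finitely many cosets of $K$, so $K\neq0$. We have
\[ \dim B'=g+\dim K, \qquad \dim(B'\cap H_i^2)\leq e+\dim(K\cap H_i). \]
Now $(w_i,w_i')\in\Delta^2+H_i^2$. So for large $i$, Lemma~\ref{lem:ZP} gives $\dim Y\geq\dim B'-\dim(B'\cap H_i^2)$, and hence
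\begin{equation}\label{eq:fibre}
\dim Y-\dim W\geq\dim K-\dim(K\cap H_i)=\dim(H_i+K)-e .
\end{equation}

The projection of $\mathcal{Y}$ to the first two factors is an irreducible subset of $\mathcal{P}$ dominating $W$, so it has dimension $\dim W$. Hence the fibre of $\mathcal{Y}$ over $(E_i,w_i)$ has a component $S_i\subseteq W$ through $w_i'$ with
\[ \dim S_i\geq\dim\mathcal{Y}-\dim W\geq\dim Y-\dim W . \]
This $S_i$ lies in a coset of $K$. The closed condition $(E,w')\in\mathcal{P}$ holds on all of $\mathcal{Y}$, so $E_i\times S_i\subseteq V$. Finally, $w_i'\in W_K$ for large $i$. So \eqref{eq:fibre} contradicts Lemma~\ref{lem:small}.
\end{proof}

\subsection{The $p$-adic argument}
The $p$-adic logarithm of $w_i$ has no reason to lie in $E_i$. We now show that it lies in a parallel subspace, which is determined algebraically by finitely many conjugates of $E_i$.

\begin{proof}[Proof of Theorem~\ref{thm:atypical}]
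Fix a prime $p$. Each embedding $\tau:\bar k\to\Qp$ induces a $\Qp$-linear map $\Qp\otimes_{\Q}\mathfrak{a}\to L(\tau B)$. The intersection of the kernels of all these maps is stable under every field automorphism of $\Qp$. So it is spanned by elements of $\mathfrak{a}$, and is therefore zero. Choose $\tau_1,\dots,\tau_s$ whose kernels already have zero intersection, and put
\[ \bB:=\prod_j\tau_jB,\qquad \bH_i:=\prod_j\tau_jH_i,\qquad \bE_i:=\prod_j\tau_jE_i,\qquad \bw_i:=(\tau_jw_i)_j . \]
Let $\End(B)$ act diagonally on $\bB$.

\begin{claim}
There is a linear map $\theta:L\bB\to L\bB$ such that $\log\bw_i-\theta(u)\in L\bH_i$ for all $i$ and all $u\in\bE_i$.
\end{claim}
\begin{proof}
For $(a,b)\in\Lambda$, put $\iota(a):=(\tau_ja)_j$ and $\ell(a):=(\log\tau_jb)_j$. The latter is well-defined because $\Lambda$ projects injectively to $LB$. These maps extend to homomorphisms
\[ \iota,\ell:\Qp\otimes_{\Q}\mathfrak{a}\to L\bB \]
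of modules over $\Qp\otimes\End(B)$. This algebra is semisimple and $\iota$ is injective. So there is a module endomorphism $\theta$ of $L\bB$ with $\theta\iota=\ell$.

Since $H_i$ is the image of an endomorphism of $B$, the map $\theta$ preserves $L\bH_i$. Take $(a,b)\in\Lambda$ with $\beta_i\in(a,b)+TH_i$. Then $\bE_i=\iota(a)+L\bH_i$ and $\log\bw_i\in\ell(a)+L\bH_i$. The claim follows.
\end{proof}

We may assume that $(\log\bw_i,\bw_i,\bE_i)$ is generic in a variety over $\Qp$. Let $(x,\bw,\bE)$ be a generic point of this variety, and let $L'$ be the linear subspace parallel to $\bE$. Let $\bW$ be the locus of $\bw$, and let $\bB'\leq\bB$ be least such that $\bW$ lies in a coset of $\bB'$. Each co-ordinate of $\bw$ is generic in the corresponding $\tau_jW$. So $\bB'\neq0$. Also, since $\mathcal{P}$ has finite fibres over $W^\circ$, the subspace $\bE$ is algebraic over $\Qp(\bw)$.

The condition in the claim is closed, so $x$ lies in a coset of $L'$ defined over $\Qp(\bE)$. Since $\bw_i-\bw_1\in\bB'$, we also have $x\in\log\bw_1+L\bB'$. By semicontinuity, $\dim(L'\cap L\bB')\leq\dim(\bH_i\cap\bB')$. Hence
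\[ \trd(x,\bw/\Qp)\leq\dim\bW+\dim(\bH_i\cap\bB') . \]
By Lemma~\ref{lem:linear}, $\bw_i$ is isolated in the intersection of $\bw_i+\bH_i$ with $\prod_j\tau_jW$, and so in its intersection with $\bW$. Computing dimensions inside the smooth variety $\bw_i+\bB'$, we get $\dim\bW+\dim(\bH_i\cap\bB')\leq\dim\bB'$. So
\begin{equation}\label{eq:upper}
\trd(x,\bw/\Qp)\leq\dim\bB' .
\end{equation}

Since $k$ is finitely generated, the fields $\tau_j(k)$ lie in a finite extension of $\Q_p$. That field has only finitely many extensions of each degree. So by Lemma~\ref{lem:degree}, there is a single finite extension $M$ of $\Q_p$ over which $\bB'$ and all the $\bw_i$ are defined. Lemma~\ref{lem:padic}, applied to the points $\bw_i-\bw_1\in\bB'(M)$, now contradicts \eqref{eq:upper}.
\end{proof}

\section{Generic exponential points}
\label{sec:generic}
We return to the setting of Subsection~\ref{ssec:intro}, and fix an exponential map satisfying (SP).

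\subsection{Perfect varieties}
Call a finite dimensional $\ek$-subspace $U\supseteq\Omega$ \emph{strong} if $\delta(U')\geq\delta(U)$ for all finite dimensional $U'\supseteq U$. By (SP), $\delta$ attains a minimum on the subspaces containing a given one. So every finitely generated subfield of $F$ lies in $k_U$ for some strong $U$.

\begin{theorem}\label{thm:perfect}
Let $V\subseteq TA^n$ be perfect and defined over $k_U$, where $U$ is strong. Then outside a proper Zariski closed subset, every exponential point of $V$ is generic in $V$ over $k_U$.
\end{theorem}
\begin{proof}
Let $\Lambda:=\{(u,\exp u)\mid u\in U^n\}$. This satisfies the hypotheses of Theorem~\ref{thm:atypical}. So it suffices to show that a non-generic exponential point $\beta=(z,\exp z)\in V$ is $\Lambda$-atypical.

Let $m$ be the $\ek$-linear dimension of $z_1,\dots,z_n$ over $U$. Since $U$ is strong, $\trd(\beta/k_U)\geq dm$. As $\beta$ is not generic, $m<n$. So there is a surjective homomorphism $\phi:A^n\to A^{n-m}$ with $\phi z\in U^{n-m}$. Its matrix has full rank over $\ek$, so $\phi z=\phi u$ for some $u\in U^n$.

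Let $H$ be the identity component of $\ker\phi$, so that $\dim H=dm$ and $z-u\in LH$. Since $H$ is the image of an endomorphism, $\exp(LH)\subseteq H$. So $\beta\in(u,\exp u)+TH$. This coset is defined over $k_U$. Hence $V\cap(\beta+TH)$ contains the locus of $\beta$ over $k_U$, which has dimension at least $\dim H$.
\end{proof}

\subsection{Strong closedness}
A rotund variety can be broken into minimal pieces, but the pieces need not be free. So we work with a weaker condition. Let $V\subseteq TA^n$ be defined over $k_U$, with generic point $(z,w)$ over $k_U$. Say that $V$ is \emph{free over $U$} if $\phi z\notin U$ and $\phi w\notin\exp U$ for every non-zero $\phi\in\Hom(A^n,A)$.

\begin{proposition}\label{prop:induction}
Assume {\upshape(EAC)}. Let $U$ be strong, and let $V\subseteq TA^n$ be defined over $k_U$, rotund, free over $U$, and of dimension $dn$. Then some exponential point is generic in $V$ over $k_U$.
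\end{proposition}
\begin{proof}
We use induction on $n$. Call $K\leq A^n$ \emph{tight} if $\dim V/K=\dim A^n/K$.

Suppose first that only $0$ and $A^n$ are tight. If $V$ is free then it is perfect, and we conclude by (EAC) and Theorem~\ref{thm:perfect}. If not, one of the two projections of some $V/K$ with $K\neq A^n$ is constant. This $K$ is tight, so $K=0$, and $V$ has the form $\{z_0\}\times A^n$ or $LA^n\times\{w_0\}$. Then every subgroup is tight, so $n=1$. Since $\exp$ is surjective, $V$ contains an exponential point $(z,\exp z)$. As $V$ is free over $U$, we have $z\notin U$. So this point has transcendence degree at least $d$ over $k_U$, and is generic.

Now suppose that $K$ is tight and $0\neq K\neq A^n$. By Poincar\'e reducibility, there is an isogeny $\eta:A^l\times A^m\to A^n$ mapping $0\times A^m$ onto $K$. A component of $(T\eta)^{-1}(V)$ satisfies the same hypotheses as $V$, and a generic exponential point of it maps to one of $V$. So we may assume that $K=0\times A^m$.

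The variety $V/K\subseteq TA^l$ satisfies the hypotheses. So by induction it has an exponential point $\beta'=(z',w')$ which is generic over $k_U$. Let $U'$ be the span of $U$ and the $l$ co-ordinates of $z'$. These co-ordinates are linearly independent over $U$, and $\trd(\beta'/k_U)=dl$. So $\delta(U')=\delta(U)$, and $U'$ is strong.

In an extension of $F$, choose $\beta''=(z'',w'')$ such that $(\beta',\beta'')$ is generic in $V$ over $k_U$. Let $V''\subseteq TA^m$ be the locus of $\beta''$ over $k_{U'}$. For $J\leq A^m$ we have
\[ \dim V''/J=\dim V/(0\times J)-dl . \]
So $V''$ is rotund and has dimension $dm$. It is also free over $U'$. Indeed, suppose that $\phi z''\in U'$ or $\phi w''\in\exp U'$, with $\phi\neq0$. Then for some $N>0$ and $\psi\in\Hom(A^l,A)$ we have $N\phi z''-\psi z'\in U$ or $N\phi w''-\psi w'\in\exp U$. This is impossible, since $V$ is free over $U$.

By induction, $V''$ has an exponential point $\gamma$ which is generic over $k_{U'}$. Then $(\beta',\gamma)$ is an exponential point generic in $V$ over $k_U$.
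\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V$ and $k$ be as in (SEAC), and choose a strong $U$ with $k\leq k_U$. Since $V$ is free, it is free over $U$. Apply Proposition~\ref{prop:induction}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:perfect} does not use (EAC), so it yields generic solutions on any perfect variety whose exponential points are known to be dense. For example, let $E$ be an elliptic curve over a number field and $V\subseteq\C\times E$ a free curve. Near a pole of $z$ on the smooth completion of $V$, the function $z-\log w$ takes every sufficiently large value. So $V$ has infinitely many exponential points. If (SP) holds for $E$, then all but finitely many of them are generic over any given finitely generated field of definition. This is the elliptic analogue of Mantova's theorem.
\end{remark}

\begin{question}
Lemma~\ref{lem:padic} depends on the compactness of $B(M)$. Is there a version for semiabelian varieties which allows the $w_i$ to be unbounded, and which would serve in step (iii)?
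\end{question}

\begin{thebibliography}{99}
\bibitem{AKM} V.~Aslanyan, J.~Kirby and V.~Mantova, \emph{A geometric approach to some systems of exponential equations}, Int. Math. Res. Not. (2023).
\bibitem{Ax} J.~Ax, \emph{Some topics in differential algebraic geometry I: analytic subgroups of algebraic groups}, Amer. J. Math. 94 (1972).
\bibitem{BD} F.~Barroero and G.~A.~Dill, \emph{On the Zilber--Pink conjecture for complex abelian varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. 55 (2022).
\bibitem{Bays} M.~Bays, \emph{SEAC from EAC modulo Schanuel: reduction to algebraic exponentials}, arXiv:2610.27963 (2026).
\bibitem{BK} M.~Bays and J.~Kirby, \emph{Pseudo-exponential maps, variants, and quasiminimality}, Algebra Number Theory 12 (2018).
\bibitem{DFT} P.~D'Aquino, A.~Fornasiero and G.~Terzo, \emph{A weak version of the strong exponential closure}, Israel J. Math. 242 (2021).
\bibitem{Dogra} N.~Dogra, \emph{Unlikely intersections and the Chabauty--Kim method over number fields}, Math. Ann. 389 (2024).
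\bibitem{Gallinaro} F.~Gallinaro, \emph{On some systems of equations in abelian varieties}, Int. Math. Res. Not. (2024).
\bibitem{Kirby} J.~Kirby, \emph{The theory of the exponential differential equations of semiabelian varieties}, Selecta Math. 15 (2009).
\bibitem{KZ} J.~Kirby and B.~Zilber, \emph{Exponentially closed fields and the conjecture on intersections with tori}, Ann. Pure Appl. Logic 165 (2014).
\bibitem{Mantova} V.~Mantova, \emph{Polynomial-exponential equations and Zilber's conjecture}, with an appendix by V.~Mantova and U.~Zannier, Bull. Lond. Math. Soc. 48 (2016).
\bibitem{Marker} D.~Marker, \emph{A remark on Zilber's pseudoexponentiation}, J. Symbolic Logic 71 (2006).
\bibitem{OpenAI} OpenAI, \emph{The abelian Zilber--Pink conjecture}, preprint, September 2026, \url{github.com/openai/math}.
\bibitem{Pink} R.~Pink, \emph{A common generalization of the conjectures of Andr\'e--Oort, Manin--Mumford, and Mordell--Lang}, preprint (2005).
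\bibitem{Zilber} B.~Zilber, \emph{Pseudo-exponentiation on algebraically closed fields of characteristic zero}, Ann. Pure Appl. Logic 132 (2005).
\end{thebibliography}
\end{document}
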